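\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mas}{Mas}

\title{Non-monotone links, quasi-states and Hofer growth\\ on the 2-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that averaging over a symmetric system of parallel circles on $S^2$ extends to a stable quasi-morphism on $\Ham(S^2)$ whenever the areas between the circles do not increase towards the equator. No monotonicity of the link is required. The proof uses two pseudo-holomorphic curves in two different symmetric products, the second of which controls the area of the first. As an application we compute the exact growth rate of the Hofer norm for flows generated by two plateau functions of opposite signs. The answer shows that the lower bound given by the quasi-morphisms of monotone links is not sharp, even for rotationally symmetric flows.
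\end{abstract}

\section{Introduction and main results}

\subsection{Quasi-states beyond the median}

Entov and Polterovich \cite{EP03,EP06} discovered that the median quasi-state on $S^2$, an elementary object, is the restriction to autonomous flows of a Floer-theoretic quasi-morphism. Haim-Kislev, Khanevsky, Kislev and Rosen \cite{HKKR} found the sharp Poisson bracket inequality for the median and used it to estimate the defect of this quasi-morphism. The sphere carries many other invariant quasi-states. Here we ask which of them come from quasi-morphisms that control Hofer's metric.

We begin by fixing the setting. Let $(S^2,\omega)$ have area $1$, and let $z:S^2\to[0,1]$ be the height function, scaled so that $\{z\le c\}$ has area $c$. We write $\phi_H^t$ for the flow of a Hamiltonian $H$, and $\phi_H=\phi_H^1$. A homogeneous quasi-morphism $\mu:\Ham(S^2)\to\R$ is called \emph{stable} if
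\begin{equation}\label{stability}
\int_0^1\min(H_t-K_t)\,dt\le\mu(\phi_H)-\mu(\phi_K)\le\int_0^1\max(H_t-K_t)\,dt
\end{equation}
for all Hamiltonians $H,K$ of mean zero. In this case
\[ \zeta_\mu(F)=\mu(\phi_F)+\int_{S^2}F\,\omega,\qquad F\in C^\infty(S^2), \]
is a $\Ham(S^2)$-invariant quasi-state: it is monotone, it is linear on Poisson commuting functions, and $\zeta_\mu(1)=1$.

Given heights $0<z_1<\dots<z_k<1$, consider the link $\ell=\bigcup_i\{z=z_i\}$. Denote the components of its complement, from bottom to top, by $B_0,\dots,B_k$, and their areas by $A_0,\dots,A_k$. For $h\in C^\infty([0,1])$ put
\[ \zeta_\ell(h)=\frac1k\sum_{i=1}^k h(z_i). \]
We say that $\ell$ is \emph{integrable} if there is a stable homogeneous quasi-morphism $\mu$ with $\zeta_\mu(h\circ z)=\zeta_\ell(h)$ for all $h$.

The equator is integrable by \cite{EP03}, and it gives the median. Following an idea of Mak and Smith \cite{MS}, Polterovich and Shelukhin \cite{PS} and Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CGHMS} constructed spectral invariants for \emph{monotone} links. For parallel circles, monotonicity means
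\begin{equation}\label{monotone}
A_0=A_k\ \ge\ A_1=A_2=\dots=A_{k-1}.
\end{equation}
It is proved in \cite{CGHMS} that such links are integrable. The equalities in \eqref{monotone} are what makes the Floer homology of the link non-zero, and for each $k$ they leave at most one free parameter. Our first result replaces them by inequalities.

\begin{theorem}\label{mainTheorem}
Suppose that $A_n=A_{k-n}$ for all $n$ and that
\[ A_0\ge A_1\ge\dots\ge A_{\lfloor k/2\rfloor}. \]
Then $\ell$ is integrable.
\end{theorem}

In particular, the integrable links have non-empty interior in the $\lfloor k/2\rfloor$-dimensional space of symmetric links. We prove a more general statement. Call a subset of $\{0,\dots,k\}$ a \emph{good progression} if it has the form
\[ P=\{b,\,b+c,\,b+2c,\dots,k-b\},\qquad 1\le c\le b\le k/2 . \]

\begin{theorem}\label{generalTheorem}
Suppose that there are numbers $\rho_P\ge0$, indexed by the good progressions, such that
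\begin{equation}\label{decomposition}
A_n=A_0-\sum_{P\ni n}\rho_P\qquad\text{for } n=0,\dots,k.
\end{equation}
Then $\ell$ is integrable.
\end{theorem}

Theorem \ref{mainTheorem} follows by giving the progression $\{b,b+1,\dots,k-b\}$ the weight $A_{b-1}-A_b$. Monotone links correspond to using only $b=1$.

\begin{remark}
Some hypothesis is needed. An integrable link is symmetric, since a rotation of $S^2$ takes $z$ to $1-z$. It also satisfies $z_{i+j}\le z_i+z_j$ for $i+j\le k$, since two disjoint discs of areas $z_i+\varepsilon$ and $z_j+\varepsilon$ fit in a disc of area $z_i+z_j+3\varepsilon$. We do not obtain a full classification of integrable links. Our quasi-morphisms come from an extension theorem, and we make no claim of uniqueness.
\end{remark}

\begin{remark}
The idea of the proof is as follows. Lower bounds in Hofer geometry come from upper bounds on the area of a pseudo-holomorphic curve $u$ in $\Sym^k(S^2)$. For a monotone link the area is controlled by the Maslov index of $u$ and by its intersection number with the diagonal. For other links these two numbers do not suffice. Once $u$ has been found, we choose for each $P$ a second equation, depending on $u$, for a curve $v$ in $\Sym^{|P|}(S^2)$. The equation forces the sheets of $v$ to meet those of $u$ positively, and this gives the missing inequality. The area of $v$ does not enter the final estimate.
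\end{remark}

\subsection{Growth of the Hofer norm}

The Hofer norm of $\phi\in\Ham(S^2)$ is
\[ \|\phi\|=\inf_{\phi_H=\phi}\int_0^1(\max H_t-\min H_t)\,dt, \]
and the growth rate of an autonomous Hamiltonian $H$ is $r(H)=\lim_{T\to\infty}\|\phi_H^T\|/T$. By \eqref{stability}, any two stable homogeneous quasi-morphisms satisfy $\mu(\phi)-\mu'(\phi)\le\|\phi\|$. Hence
\begin{equation}\label{lowerBound}
r(H)\ge\zeta_\mu(H)-\zeta_{\mu'}(H).
\end{equation}
Polterovich and Shelukhin \cite{PS} used bounds of this kind to find infinite-dimensional flats in $\Ham(S^2)$ and sharp obstructions to Lagrangian packing. Buhovsky, Feuerstein, Polterovich and Shelukhin \cite{BFPS} proved that every autonomous flow on $S^2$ either grows linearly or is bounded, by a reduction to functions of the height. It is natural to ask whether the quasi-morphisms of monotone links compute $r(H)$ through \eqref{lowerBound}. We show that they do not, by finding the exact value in a basic family.

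Fix $0<y<x<\frac12$ with $x/y\notin\Z$, and put
\[ N_x=\lfloor 1/x\rfloor,\qquad N_y=\lfloor 1/y\rfloor,\qquad m=\lfloor x/y\rfloor . \]
Let $\delta>0$ be so small that
\begin{equation}\label{small}
\Big\lfloor\frac1{x-\delta}\Big\rfloor=N_x,\quad \Big\lfloor\frac1{y-\delta}\Big\rfloor=N_y,\quad my<x-\delta,\quad x<(m+1)(y-\delta).
\end{equation}
For $a\in\{x,y\}$ let $E_a:S^2\to[0,1]$ be a smooth function of $z$ that equals $1$ on $\{z\le a-\delta\}$ and is supported in $\{z<a\}$.

\begin{theorem}\label{growthTheorem}
For all $\alpha,\beta\ge0$,
\[ r(\alpha E_x-\beta E_y)=\frac{\alpha}{N_x}+\frac{\max(\beta-m\alpha,\,0)}{N_y}. \]
\end{theorem}

The first term is already detected by monotone links (compare the packing theorem of \cite{PS}). The second term is obtained from Theorem \ref{mainTheorem}.

\begin{corollary}\label{gapCorollary}
Let $x=0.45$, $y=0.24$, $\delta=0.005$ and $H=E_x-2E_y$. Then $r(H)=\frac34$, whereas
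\[ \zeta_\mu(H)-\zeta_{\mu'}(H)\le\frac23 \]
for any two of the monotone link quasi-morphisms $\mu,\mu'$ of \cite{CGHMS}. In particular, some of the quasi-states given by Theorem \ref{mainTheorem} are not pointwise limits of convex combinations of the quasi-states of monotone links.
\end{corollary}

It would be interesting to find a formula for $r(H)$ that is valid for every $H$.

\subsection{Organization of the paper}
Section \ref{preliminariesSection} collects what we need about symmetric products and monotone Lagrangians. In Section \ref{curvesSection} we construct the two curves. Theorem \ref{generalTheorem} is proved in Section \ref{quasiSection}, and Theorem \ref{growthTheorem} and Corollary \ref{gapCorollary} in Section \ref{growthSection}.

\section{Preliminaries}\label{preliminariesSection}

Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=dH$. Throughout, $S$ is a compact connected Riemann surface of genus $g$ with one boundary component. An \emph{inhomogeneous term} for maps $S\to X$ is a smooth family of complex anti-linear maps $\nu(s,x):T_sS\to T_xX$.

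\subsection{Symmetric products}

Let $X=\Sym^k(S^2)\cong\CP^k$ with its standard complex structure, and let $\Delta\subset X$ be the diagonal. The product of the circles of $\ell$ is a torus $L=\Sym(\ell)\subset X\setminus\Delta$. For $p\in S^2$ let $V_p\subset X$ be the hyperplane of divisors containing $p$. The \emph{multiplicities} of a class $a\in H_2(X,L)$ are the intersection numbers
\[ M_n(a)=a\cdot V_p,\qquad p\in B_n . \]

An area form $\sigma$ of total area $1$ induces a K\"ahler current $\Sym(\sigma)=\Omega_{FS}+dd^cf_\sigma$ on $X$. The potential $f_\sigma$ is continuous. Away from $\Delta$ it is smooth and depends smoothly on $\sigma$, and there $\Sym(\sigma)$ is the product form. By a \emph{smoothing} of $\Sym(\sigma)$ along a compact set $Q\subset X\setminus\Delta$ we mean a K\"ahler form $\Omega_{FS}+dd^cf$ with $f=f_\sigma$ near $Q$. Smoothings exist for every $Q$, by the regularization of Richberg and Varouchas; see \cite[Section 7]{Perutz}.

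Let $\Omega$ be a smoothing of $\Sym(\sigma)$ along $L$. We use the following two results of \cite{CGHMS}. First, for every $a\in H_2(X,L)$,
\begin{equation}\label{periods}
\Mas(a)=2\sum_{n=0}^kM_n(a),\quad\ a\cdot\Delta=2\sum_{n=1}^{k-1}M_n(a),\quad\ \Omega(a)=\sum_{n=0}^k\sigma(B_n)M_n(a),
\end{equation}
where $\Mas$ is the Maslov index \cite[Section 4]{CGHMS}. These formulas also hold for any link isotopic to $\ell$. Second, if all the $\sigma(B_n)$ are equal, so that $L$ is a monotone Lagrangian in $(X,\Omega)$, then $QH_*(L)\ne0$ over $\mathbb C$ for a suitable rank one local system \cite[Sections 5--7]{CGHMS}.

\subsection{Curves with boundary on a monotone torus}

The next statement is a standard consequence of the pearl complex and its module structure \cite{BC1,BC2}, together with the composition law of \cite{RT}. We recall the argument in order to record the bound on the index.

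\begin{proposition}\label{standard}
Let $\Omega$ be a K\"ahler form on $X=\CP^k$, and let $L$ be a monotone Lagrangian torus with $QH_*(L)\neq0$ over $\mathbb C$ for some rank one local system. For every smooth family $\{J_s\}_{s\in S}$ of compatible almost complex structures and every inhomogeneous term $\nu$, there is a map $v:(S,\partial S)\to(X,L)$ with
\[ \bar\partial_Jv=\nu(s,v),\qquad \Mas(v)\le2kg . \]
\end{proposition}

\begin{proof}
The energy of a solution differs from $\int v^*\Omega$ by at most a constant depending on the data. By monotonicity, solutions with $\Mas(v)\le 2kg$ have bounded energy, and every non-constant disc or sphere bubble has Maslov index at least $2$. Discarding bubbles therefore preserves the index bound. By Gromov compactness it suffices to treat generic data.

Fix $s_0\in\partial S$. Count the rigid configurations made of a solution $v$ and a pearly trajectory from $v(s_0)$ to a critical point of a Morse function on $L$. This defines a cycle in the pearl complex, whose homology class is independent of the data and of the conformal structure of $S$. When $S$ is a disc, the class is the unit $[L]$. In general, degenerate $S$ to a disc joined at an interior point to a sphere with $g$ nodes. The composition law shows that the class is $e^g*[L]$, where
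\[ e=\sum_{i=0}^k\eta^i*\eta^{k-i}=(k+1)\,\eta^k\in QH^*(\CP^k) \]
is the quantum Euler class and $\eta$ is the hyperplane class. Since $e$ is invertible and $[L]\ne0$, some rigid configuration exists.

If it ends at a critical point of index $j$ and has total Maslov index $I$, then $k(1-2g)+I=j\le k$. Hence $\Mas(v)\le I\le 2kg$.
\end{proof}

\section{A pair of pseudo-holomorphic curves}\label{curvesSection}

In this section $\ell$ is an arbitrary link of parallel circles, and its areas play no role.

Let $\D$ be the closed unit disc. Fix a smooth map $\pi:S\to\D$ that identifies $\partial S$ with $\partial\D$, and a smooth family $\{\psi_d\}_{d\in\D}$ of diffeomorphisms of $S^2$ with $\psi_0=\mathrm{id}$. Put $L_d=\Sym(\psi_d\ell)$. We call a smooth map $u:S\to X$ \emph{$\ell$-admissible} if $u(s)\in L_{\pi(s)}$ for all $s\in\partial S$. For such a map consider the continuous homotopy
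\begin{equation}\label{homotopy}
u_r(s)=\Sym\big(\psi_{r\pi(s)}\circ\psi_{\pi(s)}^{-1}\big)\,u(s),\qquad r\in[0,1].
\end{equation}
Here $u_1=u$, and $u_r(s)\in L_{r\pi(s)}$ on the boundary. In particular $u_0$ represents a class in $H_2(X,L)$, and we set $M_n(u)=M_n([u_0])$.

\begin{lemma}\label{existence}
For every inhomogeneous term $\nu$ there is an $\ell$-admissible solution of $\bar\partial u=\nu(s,u)$ with
\[ \sum_{n=0}^kM_n(u)\le kg . \]
\end{lemma}

\begin{proof}
The equation involves the complex structure of $X$ but no symplectic form, so we are free to choose a convenient one. Take an area form $\sigma$ with $\sigma(B_n)=\frac1{k+1}$ for all $n$, and put $\sigma_d=(\psi_d)_*\sigma$.

There is a smooth family $\Omega_d$ of smoothings of $\Sym(\sigma_d)$ along $L_d$. Indeed, let $f$ be the potential of a smoothing at $d_0$, and let $\chi$ be a cut-off function supported in $X\setminus\Delta$ and equal to $1$ near $L_{d_0}$. Then $f+\chi\,(f_{\sigma_d}-f_{\sigma_{d_0}})$ is the potential of a smoothing for all $d$ close to $d_0$. These local choices can be patched by a partition of unity on $\D$.

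The forms $\Omega_d$ are cohomologous. Moser's argument along the radii of $\D$ gives a smooth family of diffeomorphisms $\Psi_d$ of $X$ with $\Psi_0=\mathrm{id}$ and $\Psi_d^*\Omega_d=\Omega_0$. By \eqref{periods}, the tori $\Psi_d^{-1}(L_d)$ are all monotone with the same constant. Since $H_2(X,L)\to H_1(L)$ is onto, they form an exact Lagrangian isotopy along each radius. After composing $\Psi_d$ with a smooth family of Hamiltonian diffeomorphisms of $(X,\Omega_0)$, we may thus assume that $\Psi_d(L)=L_d$.

Substitute $u(s)=\Psi_{\pi(s)}(v(s))$. The problem becomes $\bar\partial_Jv=\nu'(s,v)$ with $v(\partial S)\subset L$. Here $J_s$ is the pull-back of the standard complex structure by $\Psi_{\pi(s)}$, which is compatible with $\Omega_0$, and $\nu'$ is another inhomogeneous term. Proposition \ref{standard} gives a solution with $\Mas(v)\le2kg$. The maps $\Psi_{r\pi(s)}^{-1}u_r(s)$ form a homotopy from $u_0$ to $v$ with boundary on $L$. Hence $\Mas(v)=2\sum_n M_n(u)$ by \eqref{periods}.
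\end{proof}

The following lemma is our substitute for monotonicity.

\begin{lemma}\label{secondCurve}
Let $u$ be an $\ell$-admissible map that is holomorphic near $u^{-1}(\Delta)$. Then for every good progression $P=\{b,b+c,\dots,k-b\}$,
\[ \sum_{n\in P}M_n(u)\ge-b\,|P|\,g . \]
\end{lemma}

\begin{proof}
Put $k'=|P|$. Let $\ell'$ be a link with one parallel circle inside each region $B_n$, $n\in P$. Each of the two discs in the complement of $\ell'$ contains $b$ circles of $\ell$, and each annulus contains $c$ of them. Let $X'=\Sym^{k'}(S^2)$, with diagonal $\Delta'$, and let $L'=\Sym(\ell')$. Denote by $\cR\subset X\times X'$ the hypersurface of pairs of divisors that have a common point.

\medskip
\underline{Step I:} We choose an equation for maps $S\to X'$. We look for an inhomogeneous term $\nu'$ with the following property. If $f$ is a local holomorphic equation of $\Delta'$ and $R$ is one of $\cR$, then, for $(s,w)$ in the corresponding open subset of $S\times X'$,
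\begin{equation}\label{logarithmic}
df\circ\nu'=f\,\theta_1,\qquad
\bar\partial_s\big[R(u(s),w)\big]+d_wR\circ\nu'=R(u(s),w)\,\theta_2,
\end{equation}
where $\theta_1,\theta_2$ are $(0,1)$-forms on $S$ depending smoothly on $(s,w)$. These conditions do not depend on the choice of $f$ and $R$, and they are preserved under patching by partitions of unity. So it is enough to construct $\nu'$ near a given point $(s_0,w_0)$.

If $u(s_0)\in\Delta$, then $u$ is holomorphic near $s_0$ and we take $\nu'=0$.

Otherwise, for $s$ near $s_0$ the divisor $u(s)$ consists of $k$ distinct points depending smoothly on $s$. Choose small disjoint coordinate discs $U_q$ around the points $q$ of the support of $w_0$. Near $w_0$, the space $X'$ is a product of symmetric powers of these discs. If $q\notin u(s_0)$, let the component of $\nu'$ in the factor of $U_q$ be zero. If $q\in u(s_0)$, let $p_q(s)\in U_q$ be the corresponding point of $u(s)$, and let this component be $\bar\partial p_q\otimes\xi_q$. Here $\xi_q$ is the holomorphic vector field that translates all the points in $U_q$ with velocity $1$. The discriminant of a cluster of points is invariant under translations, so the first condition holds with $\theta_1=0$. For the second we may take
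\[ R(u(s),w)=\prod_{q\in u(s_0)\cap w_0}\ \ \prod_{p'\in w\cap U_q}\big(p'-p_q(s)\big), \]
where the points of $w$ are counted with multiplicity. This expression is holomorphic in $w$ and in the $p_q$, and it is unchanged when $p_q$ and $w\cap U_q$ are translated together. So the second condition holds with $\theta_2=0$.

\medskip
\underline{Step II:} Apply Lemma \ref{existence} to $\ell'$ and $\nu'$, with the same family $\psi_d$. We get an $\ell'$-admissible solution $v$ whose multiplicities $M'_0,\dots,M'_{k'}$ satisfy $\sum_n M'_n\le k'g$.

By \eqref{logarithmic}, each of the functions $F=f(v)$ and $F=R(u,v)$ satisfies a linear equation $\bar\partial F=F\theta$ with $\theta$ smooth. Locally, such a function is a holomorphic function times a nowhere vanishing one. On $\partial S$ the map $v$ avoids $\Delta'$, and $(u,v)$ avoids $\cR$ because $\psi_d\ell$ and $\psi_d\ell'$ are disjoint. As $S$ is connected, all the intersections are isolated and positive. Thus
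\[ v\cdot\Delta'\ge0,\qquad (u,v)\cdot\cR\ge0 . \]

\medskip
\underline{Step III:} We compute these two numbers. They do not change along the homotopies \eqref{homotopy}, since the boundary stays away from $\Delta'$ and $\cR$. By \eqref{periods}, the first inequality says that $\sum_{0<n<k'}M'_n\ge0$.

For the second, note that $H_2(X\times X',L\times L')=H_2(X,L)\oplus H_2(X',L')$. For $w\in L'$, the restriction of $\cR$ to $X\times\{w\}$ is $\sum_{p\in w}V_p$, and the same holds with the factors exchanged. Therefore
\begin{align*}
0\le (u,v)\cdot\cR&=\sum_{n\in P}M_n(u)+b\,(M'_0+M'_{k'})+c\sum_{0<n<k'}M'_n\\
&\le\sum_{n\in P}M_n(u)+b\sum_{n=0}^{k'}M'_n\ \le\ \sum_{n\in P}M_n(u)+b\,k'g ,
\end{align*}
where we used $c\le b$.
\end{proof}

\section{The quasi-morphisms}\label{quasiSection}

In this section we prove Theorem \ref{generalTheorem}. It is convenient to keep track of the mean value of a Hamiltonian. Let $\cG=\widetilde{\Ham}(S^2)\times\R$, and put
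\[ [H]=\Big([\{\phi_H^t\}],\ \int_0^1\!\!\int_{S^2}H_t\,\omega\,dt\Big)\in\cG . \]
Concatenation of Hamiltonians corresponds to multiplication in $\cG$. The set $\cP=\{[F]:F\ge0\}$ is a conjugation invariant semigroup containing the identity. For $h\in C^\infty([0,1])$ we abbreviate $[h\circ z]$ to $[h]$. Note that $[h+h']=[h][h']$.

\subsection{An inequality for products of commutators}

We use the usual correspondence between products of commutators and flat Hamiltonian fibrations over surfaces (cf.\ \cite{Entov}), and we cut off Hamiltonians near the diagonal as in \cite{CGHMS}.

\begin{lemma}\label{energy}
Suppose that $[h]=[F]\,\gamma$, where $F\ge0$ and $\gamma$ is a product of $g$ commutators. Then there are a family $\psi_d$ as in Section \ref{curvesSection} and an inhomogeneous term $\nu$ vanishing near $S\times\Delta$, such that every $\ell$-admissible solution of $\bar\partial u=\nu(s,u)$ satisfies
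\[ \sum_{n=0}^kA_nM_n(u)+\sum_{i=1}^kh(z_i)\ge0 . \]
\end{lemma}

\begin{proof}
Choose Hamiltonians $G^1,\dots,G^{2g}$ representing the entries of the commutators. We reparametrize all Hamiltonians so that they vanish near the ends of their time intervals, and we represent the inverse of $[G]$ by $-G_{1-t}$. Let $K_t$, $t\in\partial\D$, be the concatenation of three pieces: the word for $\gamma$, then $F$, and then $-h\circ z$. Denote the arcs occupied by the last two pieces by $I_1$ and $I_2$.

Since $[h]^{-1}[F]\gamma=1$, the Hamiltonian $K$ generates a contractible loop $\psi_t$, and its mean values integrate to zero. Extend the loop to a family $\psi_d\in\Ham(S^2)$ with $\psi_0=\mathrm{id}$.

Let $\chi:X\to[0,1]$ be supported in $X\setminus\Delta$ and equal to $1$ near the compact set $\bigcup_dL_d$. Let $\Omega$ be a smoothing of $\Sym(\omega)$ along the support of $\chi$. For a function $G$ on $S^2$ define a smooth function on $X$ by
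\[ \widehat G(x_1,\dots,x_k)=\chi(x_1,\dots,x_k)\sum_iG(x_i). \]

Present $S$ as a disc with $2g$ bands, so that $\partial S$ runs along the sides of the bands in the order of the word for $\gamma$, and then along $I_1$ and $I_2$. We define a $1$-form $\kappa$ on $S$ with values in $C^\infty(X)$. On the $j$-th band it is $\widehat G^j_t\,dt$, where $t$ is the coordinate along the band. On a collar $[0,1]\times I_1$ inside the disc, with oriented coordinates $(r,t)$ and with $r=1$ on $\partial S$, it is $\tau(r)\widehat F_t\,dt$. Here $\tau$ is non-decreasing, vanishes near $0$, and satisfies $\tau(1)=1$. Elsewhere $\kappa=0$.

Put $\nu=(X_\kappa)^{0,1}$. It vanishes near $S\times\Delta$. The energy identity for a solution reads
\[ \int_Su^*\Omega+\int_{\partial S}\kappa(u)=\frac12\int_S|du-X_\kappa|^2+\int_{[0,1]\times I_1}\tau'(r)\,\widehat F_t(u)\,dr\,dt\ \ge\ 0 . \]
On $\partial S\setminus I_2$ we have $\kappa=\widehat K_t\,dt$, and on $I_2$ we have $\kappa=0$. For $t\in I_2$ the map $\psi_t$ belongs to the flow of $h\circ z$. So $u(t)\in L$ there, and $\int_{I_2}\widehat K_t(u)\,dt=-\sum_ih(z_i)$. We obtain
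\begin{equation}\label{positive}
\int_Su^*\Omega+\int_{\partial S}\widehat K_t(u)\,dt+\sum_ih(z_i)\ge0 .
\end{equation}

It remains to identify the first two terms. Let $\vartheta$ be the $1$-form on $\D$ whose value on a vector $\xi$ is the mean zero Hamiltonian of $(\partial_\xi\psi)\circ\psi^{-1}$. On $\D\times S^2$ the form $\omega+d\vartheta$ is the coupling form of a flat connection, and it equals the pull-back of $\omega$ by $(d,x)\mapsto\psi_d^{-1}(x)$. It follows that the closed form $\Omega+d\widehat\vartheta$ on $\D\times X$ vanishes on the submanifold $N=\bigcup_d\{d\}\times L_d$.

Its pairing with the maps $(r\pi,u_r):(S,\partial S)\to(\D\times X,N)$ is therefore independent of $r$. At $r=1$ it equals the sum of the first two terms of \eqref{positive}, because the mean values of $K$ integrate to zero. At $r=0$ it equals $\Omega([u_0])$, which is $\sum_nA_nM_n(u)$ by \eqref{periods}.
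\end{proof}

\begin{proposition}\label{commutators}
Assume \eqref{decomposition}, and put $C=A_0+\frac1k\sum_P\rho_P\,|P|\min P$. If $[h]=p\,\gamma$, where $p\in\cP$ and $\gamma$ is a product of $g$ commutators, then $\zeta_\ell(h)\ge-Cg$.
\end{proposition}

\begin{proof}
Take $\psi_d$ and $\nu$ from Lemma \ref{energy}, and let $u$ be the solution given by Lemma \ref{existence}. Since $\nu$ vanishes near $S\times\Delta$, Lemma \ref{secondCurve} applies to $u$. Hence
\[ k\,\zeta_\ell(h)\ge-\sum_nA_nM_n(u)=-A_0\sum_nM_n(u)+\sum_P\rho_P\sum_{n\in P}M_n(u)\ge-kCg . \qedhere\]
\end{proof}

\subsection{From the inequality to a quasi-morphism}

The rest of the proof is a version of Bavard's duality \cite{Bavard} that takes the semigroup $\cP$ into account.

\begin{proof}[Proof of Theorem \ref{generalTheorem}]
Let $V$ be the real vector space with a basis consisting of symbols $e_a$, $a\in\cG$, and one more symbol $\one$. Put $\partial(a,b)=e_{ab}-e_a-e_b$. Let $\cK\subset V$ be the convex cone generated by the elements
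\[ \one,\qquad e_p\ \ (p\in\cP),\qquad e_{[h]}-\zeta_\ell(h)\one,\qquad 2C\,\one\pm\partial(a,b), \]
where $h\in C^\infty([0,1])$ and $a,b\in\cG$.

We claim that $\cK$ contains no negative multiple of $\one$. Suppose that some non-negative combination of the generators is such a multiple. The vanishing of its $e_a$-components is a homogeneous linear system with integer coefficients, and the negativity of its $\one$-component is an open condition. We may therefore assume that the coefficients of the combination are rational, and then that they are integers. Allowing repetitions, we get
\[ \sum_ie_{p_i}+\sum_je_{[h_j]}+\sum_{l=1}^N\epsilon_l\,\partial(a_l,b_l)=0,\qquad \zeta_\ell(h)>2CN, \]
where $\epsilon_l=\pm1$ and $h=\sum_jh_j$. Adding up the coefficients shows that the first two sums together have at most $N$ terms.

In the free group on the symbols $e_a$ consider the word
\[ \prod_ie_{p_i}\ \prod_je_{[h_j]}\ \prod_l\big(e_{a_lb_l}\,e_{b_l}^{-1}e_{a_l}^{-1}\big)^{\epsilon_l}. \]
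It has length at most $4N$, and each letter has exponent sum zero. The identity $xUx^{-1}W=[x,U]\,UW$ shows by induction that it is a product of at most $2N$ commutators. Its image in $\cG$ is $p\,[h]$ with $p=\prod_ip_i\in\cP$. So $[-h]=p\,\gamma$ for a product $\gamma$ of $2N$ commutators. Proposition \ref{commutators} gives $\zeta_\ell(h)\le2CN$, a contradiction. This proves the claim.

Next, $V=\cK+\R\one$. Indeed, if $a=[H]$ and $c\ge\max|H|$ is a constant, then $a[c]\in\cP$, and
\[ e_a=e_{a[c]}+e_{[-c]}+\partial(a[c],[-c]),\qquad -e_a=e_{a^{-1}}+\partial(a,a^{-1})+\partial(1,1). \]
By the extension theorem of M.~Riesz, there is a linear functional $\Lambda:V\to\R$ with $\Lambda(\one)=1$ that is non-negative on $\cK$.

The function $a\mapsto\Lambda(e_a)$ is a quasi-morphism on $\cG$ of defect at most $2C$. Let $q$ be its homogenization, and let $D$ be the defect of $q$. Then $q\ge0$ on $\cP$, and $q([h])\ge\zeta_\ell(h)$ for all $h$. Applying the last inequality to $-h$ as well gives
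\[ q([h])=\zeta_\ell(h). \]

For $p\in\cP$ and $a\in\cG$ we have $(ap)^n=a^np_n$ with $p_n\in\cP$. Hence $nq(ap)\ge nq(a)-D$ for all $n\ge1$, and so $q(ap)\ge q(a)$. The element $[K]^{-1}[H]$ is represented by $(H_t-K_t)\circ\phi_K^t$. If $c$ is a constant smaller than $\int_0^1\min(H_t-K_t)\,dt$, it follows that $[K]^{-1}[H][-c]\in\cP$. As $[-c]$ is central, this gives $q([H])-c\ge q([K])$. Thus $q$ satisfies the first inequality in \eqref{stability}, and the second follows by exchanging $H$ and $K$.

Finally, restrict $q$ to $\widetilde\Ham(S^2)\times\{0\}$. Since $\pi_1(\Ham(S^2))=\Z/2$ is finite and central, the restriction descends to a stable homogeneous quasi-morphism $\mu$ on $\Ham(S^2)$. It satisfies $\zeta_\mu(h\circ z)=q([h])=\zeta_\ell(h)$.
\end{proof}

\section{Exact growth rates}\label{growthSection}

In this section we prove Theorem \ref{growthTheorem} and Corollary \ref{gapCorollary}. Put $H=\alpha E_x-\beta E_y$.

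\subsection{The lower bound}

Let $a\in\{x,y\}$, and put $a'=a-\delta$ and $N=N_a\ge2$. By \eqref{small} we have $Na'<1<(N+1)a'$, and in particular $2a'>1/N\ge a$. Let $\ell_a$ be the link with heights
\[ ja'\quad\text{and}\quad 1-ja',\qquad 1\le j\le\lfloor N/2\rfloor, \]
together with the height $\frac12$ if $N$ is odd. It has $N$ components. (Its distribution function is, up to scale, one of the dual-feasible functions used in bin packing \cite{CCM}.)

All its complementary regions have area $a'$, except for the central ones. If $N$ is even there is one central region, of area $1-Na'<a'$. If $N$ is odd there are two, each of area $\frac12(1-(N-1)a')<a'$. So Theorem \ref{mainTheorem} applies. Denote the resulting quasi-state by $\zeta_a$.

The only circle of $\ell_x$ in $\{z<x\}$ is at height $x'$. On it $E_x=1$ and $E_y=0$. By \eqref{small} and the inequality $2m\le N_y$, the circles of $\ell_y$ in $\{z<x\}$ are those at heights $y',2y',\dots,my'$. On all of them $E_x=1$, while $E_y$ equals $1$ on the first and $0$ on the others. Hence
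\[ \zeta_x(H)=\frac{\alpha}{N_x},\qquad\zeta_y(H)=\frac{m\alpha-\beta}{N_y}. \]
The median quasi-state vanishes on $H$. Comparing $\zeta_x$ with $\zeta_y$ and with the median in \eqref{lowerBound}, we get
\[ r(H)\ge\frac{\alpha}{N_x}+\frac{\max(\beta-m\alpha,0)}{N_y}. \]

\subsection{Sharpness}

We use Sikorav's trick \cite{Sikorav}, as in \cite{PS}. Replacing a factor $\phi$ of a product by $\psi\phi\psi^{-1}$ moves the product by at most $2\|\psi\|$ in Hofer's metric, whatever $\phi$ is.

Put $\beta_0=\min(\beta,m\alpha)$. Write $H$ as the sum of the following commuting functions:
\[ N_x\text{ copies of }\frac{\alpha}{N_x}E_x,\qquad mN_x\text{ copies of }-\frac{\beta_0}{mN_x}E_y,\qquad N_y\text{ copies of }-\frac{\beta-\beta_0}{N_y}E_y . \]
Then $\phi^T_H$ is the product of their flows. Any two closed discs of equal area in $S^2$ are Hamiltonian isotopic, so we may move each summand by a Hamiltonian diffeomorphism independent of $T$, as follows.

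Make the supports of the $N_x$ summands of the first kind disjoint. Each of them is constant on a disc of area $x-\delta>my$. Inside each such disc place $m$ summands of the second kind with disjoint supports. The resulting functions commute, and their sum $H_1$ takes values in $[0,\alpha/N_x]$. Separately, make the supports of the $N_y$ summands of the third kind disjoint. Their sum $H_2$ takes values in $[-(\beta-\beta_0)/N_y,0]$.

The distance between $\phi_H^T$ and $\phi_{H_1}^T\phi_{H_2}^T$ is bounded independently of $T$. Hence $r(H)\le\alpha/N_x+(\beta-\beta_0)/N_y$. This completes the proof of Theorem \ref{growthTheorem}. \qed

\subsection{Comparison with monotone links}

\begin{proof}[Proof of Corollary \ref{gapCorollary}]
Here $N_x=2$, $N_y=4$ and $m=1$, and \eqref{small} holds. So $r(H)=\frac12+\frac14$, and $\zeta_y(H)=-\frac14$. It remains to show that the quasi-state $\zeta$ of any monotone link satisfies
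\[ -\tfrac16\le\zeta(H)\le\tfrac12 . \]
By \cite[Theorem 7.7(i)]{CGHMS}, the quasi-morphism of a monotone link depends only on the number of components and on the monotonicity constant. This constant is the area of any disc in the complement, so it is less than $\frac12$ when $k\ge2$, and it is realized by a link of parallel circles. For $k=1$ we get the median, and $\zeta(H)=0$. We may therefore assume that $k\ge2$ and that the heights are $z_i=z_1+(i-1)w$, with $0<w\le z_1$ and $2z_1+(k-1)w=1$.

The upper bound holds because $H\le1$ and $H=0$ on $\{z\ge\frac12\}$. For the lower bound, let $n_1$ be the number of heights smaller than $0.24$, and $n_2$ the number of heights in $[0.24,0.445]$. Put $d=n_1-n_2$. Then $\zeta(H)\ge-d/k$, so we may assume that $d>0$.

In this case $z_1<0.24$. It follows that $(k-1)w>0.52$, that $k\ge4$, and that $w\le\frac1{k+1}\le0.2$. Moreover,
\[ n_1\le\lfloor0.24/w\rfloor,\qquad n_2\ge\lfloor0.205/w\rfloor . \]
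So $d$ is at most the number of multiples of $w$ in $(0.205,0.24]$. Any such multiple is at least $2w$. Thus $w\le0.12$, which forces $k\ge6$. If $w\ge0.035$, then $d=1$ and $d/k\le\frac16$. If $w<0.035$, then $d\le0.07/w$, and $d/k<0.07/0.52<\frac16$.
\end{proof}

\end{document}
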